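\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\wX}{\widetilde X}
\newcommand{\wY}{\widetilde Y}

\begin{document}

\title[The largest families of nondegenerate varieties]{The largest
families of nondegenerate\\ projective varieties of given\\ dimension
and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the largest number of parameters on which an
irreducible projective variety can depend if it lies in no
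hyperplane. Eisenbud and Harris solved this problem for curves. We
solve it in characteristic zero for dimension $k\ge2$, codimension
$c\ge2$ and degree $d$, whenever $d\ge Ac$ or $c\ge k^A$, where $A$
is an absolute constant. In each dimension this omits only finitely
many pairs $(c,d)$. The maximum is given by an explicit formula, and
a family attaining it consists of rational scrolls or of divisors on
varieties of minimal degree. For large $d$ we also find the maximum
among varieties lying on no $(k+1)$-fold of degree below a given
bound. Estimates over finite fields of large characteristic follow.
\end{abstract}

\maketitle

\section{Introduction}

The subvarieties of $\Pp^n$ of dimension $k$ and degree $d$ are
parametrized by a Chow variety with many components. A ``typical''
subvariety is a general member of a component of the largest
dimension. For large $d$ it is known to be a hypersurface in a linear
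space of dimension $k+1$, so that it makes no use of its ambient
space. This paper determines what is typical among the
\emph{nondegenerate} varieties, those contained in no hyperplane.

Let $k\ge2$, $c=n-k\ge2$ and $d>c$, and let $\Delta(k,c,d)$ be the
largest dimension of a family of irreducible nondegenerate varieties
with these invariants. Two constructions give large families. The
scrolls swept out by a rational curve of $(k-1)$-planes depend on
$$R=(n+1)d+k(c+1)-3$$
parameters. If $d>2c$ and $d=ac+b$ with $0\le b<c$, then divisors on
$(k+1)$-folds of the minimal degree $c$ give a family of dimension
$$T=(b+1)\binom{a+k}{k}+c\binom{a+k}{k+1}+c(c+2k+2)-4.$$
For $c=2$ and even $d$, the last two terms are replaced by
$\binom{k+4}2-2$. For $d\le 2c$ we put $T=0$.

Our main result is Theorem \ref{th:main}. It says that, in
characteristic zero and for an absolute constant $A$,
$$\Delta(k,c,d)=\max\{R,T\}\qquad\text{if } d\ge Ac\text{ or }c\ge k^A,$$
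and that every family of this dimension is of one of the two kinds.
For fixed $k$, all but finitely many pairs $(c,d)$ are covered. As $c$
grows, the divisors overtake the scrolls at
$d\sim((k+1)!)^{1/k}c^{1+1/k}$.

We do not settle the remaining pairs, and the constant $A$, while
effective, is very large. Some restriction is needed, since the
formula fails for $(c,d)=(3,8)$ in every dimension.

Section \ref{sec:notation} recalls classical facts. In Section
\ref{sec:scrolls} we count the parameters of scrolls and of divisors
on them. Section \ref{sec:deformations} contains the central step: if
the curve sections of a family can be deformed while keeping contact
of high order along a hyperplane, then its members lie on
$(k+1)$-folds of degree $O(c)$ (Theorem \ref{th:containment}). In
Section \ref{sec:largest} we prove the main theorem and draw a
consequence over finite fields (Corollary \ref{cor:finite}). We also
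treat, for large $d$, the analogue of Halphen's problem in which
$(k+1)$-folds of degree less than $s$ are forbidden (Theorem
\ref{th:halphen}).

The subject begins with \cite{EiHa92}, who computed the dimension of
the Chow variety of curves. They also treated irreducible
nondegenerate curves, where the competitors are rational curves and
curves on surfaces of minimal degree. Their first result was extended
to all dimensions by \cite{Azcue92} and \cite{Lehmann17}: the largest
component consists of unions of linear spaces or of hypersurfaces in a
linear space. We know of no extension of their second result to
$k\ge2$. \cite{CeGaMa13} turned the first result into estimates over
finite fields.

\cite{GaMa15} showed that most polynomial systems with a given
B\'ezout number also define a hypersurface in a linear space, and
asked how the model of systems relates to that of Chow varieties. Our
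results show that the two models part ways once degenerate varieties
are excluded. In the range above, complete intersections form a
largest family only if they are cut out by a quadric and one more
form.

Several of our tools have earlier sources. Bounding the normal bundle
of a curve through a plane projection is the method of \cite{EiHa92}.
Repeated hyperplane sections are used by \cite{Harris81} for the genus
and by \cite{Lehmann17} for families. Differentiating along a moving
hyperplane is the idea behind the lemma of \cite{Strano88}; see also
\cite{Green98}. Curves through many general points were studied by
\cite{Perrin87} and \cite{Lehmann16}, and our degree estimate for the
variety they sweep out is a multiplicity argument in the style of
\cite{EiKuLa95}. The passage from curve sections back to the variety
is an instance of the lifting problem; see \cite{ChCi93}.

Castelnuovo's genus bound alone is too coarse near the transition,
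which for $k\ge2$ occurs well below $d=c^2$. We therefore construct
the containing $(k+1)$-fold from the deformations themselves.

\section{Notions and notations}\label{sec:notation}

Except in Section \ref{sec:finite}, the ground field is algebraically
closed of characteristic zero. Varieties are reduced and irreducible.
A \emph{family} is an irreducible locally closed subset of a Chow
variety all of whose points are varieties. We replace a family by a
dense open subset whenever convenient. We fix the notation
\begin{equation}\label{eq:notation}
\begin{aligned}
& k\ge2,\quad c\ge1,\quad n=k+c,\quad d>c,\\
& R(k,c,d)=(n+1)d+k(c+1)-3,\\
& w_j=\binom{j+k-1}{k-1},\qquad
M(\sigma)=\sum_{j\ge0}w_j\,(d-j\sigma+1)_+,
\end{aligned}
\end{equation}
where $x_+=\max\{x,0\}$. If $d=a\sigma+b$ with $0\le b<\sigma$, then
\begin{equation}\label{eq:M}
M(\sigma)=(b+1)\binom{a+k}k+\sigma\binom{a+k}{k+1}.
\end{equation}
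Thus for $c\ge2$ and $d>2c$, the number $T$ of the introduction is
\begin{equation}\label{eq:T}
T=\begin{cases}
M(2)-1+\binom{k+4}2-1&\text{if $c=2$ and $d$ is even,}\\
M(c)-1+R(k+1,c-1,c)&\text{otherwise.}
\end{cases}
\end{equation}

Throughout, $\cH$ is a family of nondegenerate $k$-folds of degree $d$
in $\Pp^n$. Its dimension is $D$, and $X$ is a general member. We
denote by $C$ the normalization of the section of $X$ by a general
linear space of dimension $c+1$. The genus $g$ of $C$ is the
\emph{sectional genus} of $X$. The pullback of the hyperplane class to
any variety is written $H$, and we set $r=h^0(C,H)$.

\subsection{Curves}
The following is Castelnuovo's theory; see \cite{ACGH85}, Chapter III.

\begin{fact}\label{fact:castelnuovo}
Let $C$ be the normalization, of genus $g$, of a nondegenerate curve
of degree $d$ in $\Pp^{c+1}$. A general hyperplane section imposes at
least $\min\{d,ic+1\}$ conditions on forms of degree $i$. Hence:
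\begin{itemize}
\item the Hilbert function of the curve in degree $j$ is at least
$\sum_{0\le i\le j}\min\{d,ic+1\}$;
\item $g\le d^2/(2c)$;
\item $H^1(C,iH)=0$ if $i\ge0$ and $(i+1)c\ge d-1$.
\end{itemize}
\end{fact}

\begin{fact}[\cite{Hartshorne69}, Theorem 4.1]\label{fact:hartshorne}
Let $C$ be a smooth curve of genus $g$ on a smooth projective surface
$S$, with $C^2>4g+5$. Then there is a birational map from $S$ to a
geometrically ruled surface which is an isomorphism near $C$ and takes
$C$ to a section.
\end{fact}

\subsection{Scrolls and varieties of minimal degree}
Let $G$ be the Grassmannian of $(k-1)$-planes in $\Pp^n$. A morphism
$\varphi\colon B\to G$ from a smooth projective curve gives a bundle
$E$ of rank $k$ on $B$ and a map $\Pp(E)\to\Pp^n$. If this map is
birational onto its image, we call the image a \emph{scroll}. Its
degree is $\deg E$ and its sectional genus is that of $B$. It is
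\emph{rational} if $B=\Pp^1$. Cones are allowed.

A surface other than a plane has at most two rulings by lines, and at
most one unless it is a quadric. Taking surface sections shows that
the same holds for rulings of a $k$-fold by $(k-1)$-planes.

\begin{fact}[del Pezzo, Bertini; see \cite{EiHa87}]\label{fact:minimal}
The degree of a nondegenerate variety is at least its codimension plus
one. A nonlinear variety attaining this bound is a quadric, a rational
normal scroll, or a cone over the Veronese surface, and is cut out by
quadrics.
\end{fact}

Quadrics of rank $3$ or $4$ are rational scrolls. On a quadric of
higher rank, every divisor is cut out by a hypersurface and so has
even degree (Klein's theorem).

\section{Scrolls and divisors on scrolls}\label{sec:scrolls}

\subsection{Families of scrolls}

\begin{lemma}\label{lemma:scrolls}
In the notation \eqref{eq:notation}, the nondegenerate rational
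scrolls depend on $R(k,c,d)$ parameters. A family of scrolls of
sectional genus $g$ with $d>2g-2$ has dimension at most
$$R(k,c,d)-(n-3)g.$$
\end{lemma}

\begin{proof}
We have $\varphi^*T_G=E\otimes E'$, where $E$ and $E'$ are globally
generated of ranks $k$ and $c+1$ and have the same determinant $L$.
General sections exhibit $E$ and $E'$ as extensions of $L$ by
$\cO^{k-1}$ and $\cO^c$. So $\varphi^*T_G$ has a filtration whose
quotients are $(k-1)c$ copies of $\cO$, $n-1$ copies of $L$, and one
copy of $L^2$. Since $\deg L=d>2g-2$,
\begin{align*}
h^0(\varphi^*T_G)&\le(k-1)c+(n-1)(d+1-g)+(2d+1-g)\\
&=(n+1)d+k(c+1)-ng.
\end{align*}
The moduli of $B$, less its automorphisms, add $3g-3$. This gives the
upper bound.

The morphisms $\Pp^1\to G$ of degree $d$ form a smooth irreducible
variety of dimension $(n+1)d+k(c+1)$; see \cite{Stromme87}. A general
one defines a nondegenerate scroll, because a general projection of a
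rational normal scroll from $\Pp^{d+k-1}$ to $\Pp^n$ does. The scroll
determines $\varphi$ up to $\mathrm{PGL}_2$ and finitely many choices.
\end{proof}

\begin{proposition}\label{prop:large-r}
If $r>(3d+9)/4$, then $X$ is a scroll and
$D\le R(k,c,d)-(n-3)g$.
\end{proposition}

\begin{proof}
By Clifford's theorem, $H$ is nonspecial on $C$. Hence $g=d+1-r$ and
$d>4g+5$. We apply Fact \ref{fact:hartshorne} to a resolution of a
general surface section of $X$. The fibres of the resulting ruling
have degree $1$, so this section is ruled by lines, in exactly one
way.

Let $x\in X$ be general. The cone of lines of $X$ through $x$ meets a
general $(c+2)$-plane through $x$ in exactly one line. Therefore this
cone has dimension $k-1$, and its part of that dimension is a single
linear space. So a general point of $X$ lies on exactly one
$(k-1)$-plane contained in $X$. Thus $X$ is a scroll, and Lemma
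\ref{lemma:scrolls} applies.
\end{proof}

\subsection{Families of divisors}
From here to the end of the section we assume $c\ge2$.

\begin{lemma}\label{lemma:divisors}
Suppose that $X$ lies on a $(k+1)$-fold $Y$ of degree $\sigma$. Then
$Y$ may be taken to be a general member of a family, of dimension $D'$
and sectional genus $\gamma$, such that
$$D\le M(\sigma)-1+\gamma+D'.$$
If $\gamma\ge1$, the right-hand side may be lowered by
$\sum_{j\sigma<d}w_j$.
\end{lemma}

\begin{proof}
Take an irreducible set of pairs $X\subset Y$ that dominates $\cH$,
and project it to the second factor. We must bound the dimension of a
family of divisors $X$ on a fixed $Y$.

Only finitely many of them lie in the singular locus. The others have
strict transforms on a resolution $\wY$. Let $B\subset\wY$ be a
general curve section. Since $H$ is nef and big, $H^1(\cO_{\wY})$
injects into $H^1(\cO_B)$, so the Picard variety of $\wY$ has
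dimension at most $\gamma$.

Let $L$ be a line bundle on $\wY$ with $L\cdot H^k=d$. Filtering
sections by their order of vanishing along a hyperplane, $k$ times in
succession, gives
$$h^0(\wY,L)\le\sum_{j\ge0}w_j\,h^0(B,L-jH).$$
The bundle $L-jH$ has degree $d-j\sigma$ on $B$, so the sum is at most
$M(\sigma)$. If $\gamma\ge1$, then a bundle of degree $\delta\ge1$ on
$B$ has at most $\delta$ independent sections. This gives the last
claim.
\end{proof}

\begin{lemma}\label{lemma:genus0}
Consider a family of nondegenerate $(k+1)$-folds $Y\subset\Pp^n$ of
degree $\sigma$ and sectional genus $0$. Unless $Y$ is a quadric of
rank at least $5$, the family has dimension at most
$R(k+1,c-1,\sigma)$.
\end{lemma}

\begin{proof}
As in the previous proof, $H^1(\cO)$ vanishes on $\wY$ and on its
general linear sections. Hence $h^0(\wY,H)=k+\sigma+1$, and $Y$ is a
birational projection of a variety of minimal degree. If that variety
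is a scroll, Lemma \ref{lemma:scrolls} applies.

Otherwise it is a cone over the Veronese surface, and $\sigma=4$. This
cone spans a vector space of dimension $k+5$, and its stabilizer in
the general linear group has dimension $9+(k-1)(k+5)$. Its projections
to $\Pp^n$ therefore depend on at most
$$(k+5)(c+2)-9=R(k+1,c-1,4)-2k$$
parameters.
\end{proof}

\begin{proposition}\label{prop:examples}
If $d>2c$, there is a family $\cH$ of dimension $T$. If $s\ge c$ and
$d>s^2$, there is a family $\cH$ of dimension
$M(s)-1+R(k+1,c-1,s)$ whose members lie on no $(k+1)$-fold of degree
less than $s$.
\end{proposition}

\begin{proof}
Let $Y\subset\Pp^n$ be a general rational scroll of dimension $k+1$
and degree $s$, the image of $\Pp(E)$. Let $F$ be the class of a
fibre, and write $d=as+b$ with $0\le b<s$. The system $|aH+bF|$ is
free and big. By \eqref{eq:M}, it has
$h^0(\Pp^1,\mathrm{Sym}^aE\otimes\cO(b))=M(s)$ independent sections.
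Its general member maps birationally to a variety $X$ of degree $d$,
which is nondegenerate since $d>s$.

If $d>s^2$, B\'ezout's inequality shows that $Y$ is the only
$(k+1)$-fold of degree at most $s$ through $X$. If $s=c$ and $d>2c$,
every quadric through $X$ contains $Y$, so again $X$ determines $Y$.
Lemma \ref{lemma:scrolls} now gives the dimensions. When $c=2$ and $d$
is even, we use instead the intersections of an arbitrary quadric with
a hypersurface of degree $d/2$.
\end{proof}

\section{Deformations of curve sections}\label{sec:deformations}

After shrinking $\cH$, we may assume that it is smooth and that its
members have a simultaneous resolution. Let $f\colon\wX\to\Pp^n$ be
the resolution of $X$, and let $N$ be the double dual of the cokernel
of $T_{\wX}\to f^*T_{\Pp^n}$.

A tangent vector to $\cH$ at $X$ gives a section of $N$, its
\emph{normal field}. A first-order deformation of $X$ in $\Pp^n$ that
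is trivial at the generic point is trivial, and $\cH$ is generically
immersed in the Hilbert scheme. So the normal fields form a subspace
$V\subset H^0(\wX,N)$ of dimension $D$.

\subsection{Restriction to a curve}
Let $\wX'\subset\wX$ be the preimage of a general hyperplane $x=0$. It
is smooth and irreducible. Outside a subset of codimension two, $N$ is
the quotient of $f^*T_{\Pp^n}$ by a subbundle, which assigns a
$k$-plane in $\Pp^n$ to each point. A general hyperplane contains none
of these $k$-planes. Hence $N$ restricts, outside codimension two, to
the corresponding sheaf of $\wX'$. We call that sheaf $N$ as well, and
similarly for further sections.

For a subspace $U$ of the sections of $N(-j)$, put
$$(U:i)=\{v\in H^0(N(-j-i)):\ Pv\in U\text{ for all forms $P$ of
degree }i\}.$$

\begin{lemma}\label{lemma:slice}
Let $U\subset H^0(\wX,N(-j))$ be a subspace, and let $U'$ be its
restriction to a general $\wX'$. Then
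$\dim U\le\sum_{i\ge0}\dim(U':i)$.
\end{lemma}

\begin{proof}
Let $U_i(x)$ consist of the elements of $U$ divisible by $x^i$. Let
$U^{(i)}$ be the restriction of $x^{-i}U_i(x)$ to $\wX'$. Since $N$ is
reflexive, $U^{(i)}\cong U_i(x)/U_{i+1}(x)$. So
$\dim U=\sum_i\dim U^{(i)}$, and $U^{(0)}=U'$.

For $x$ in a dense open set, the spaces $U_i(x)$ form a vector bundle.
Let $i\ge1$ and $x^iv\in U_i(x)$, and let $\ell$ be a linear form. We
can extend $x^iv$ to a path $(x+t\ell)^iv(t)$ in $U$. Its derivative
at $t=0$ is
$$x^{i-1}\bigl(i\,\ell v+xv'(0)\bigr)\in U.$$
Thus $\ell U^{(i)}\subset U^{(i-1)}$ for all $\ell$. It follows that
$U^{(i)}\subset(U':i)$.
\end{proof}

Let $V_C\subset H^0(C,N)$ be the restriction of $V$ to the curve
section. It is the space of normal fields of the curves cut on the
members of $\cH$ by a fixed general $\Pp^{c+1}$. We define
\begin{equation}\label{eq:J}
W_j=(V_C:j),\qquad J=\max\{j:W_j\ne0\},
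\end{equation}
with $J=0$ if $V_C=0$.

\begin{proposition}\label{prop:crude}
We have $J<d/c+2$ and
$$D\le(c-1)(r+k-1)+\binom{J+k-1}{k-1}(3d+g).$$
\end{proposition}

\begin{proof}
If $U=(V:j)$, then $(U':i)\subset(V':i+j)$, and the same holds on each
linear section. Applying Lemma \ref{lemma:slice} at each of the $k-1$
steps from $\wX$ to $C$, we obtain
\begin{equation}\label{eq:sliced}
D\le\sum_{0\le j\le J}\binom{j+k-2}{k-2}\dim W_j.
\end{equation}

A general $(c-2)$-plane in $\Pp^{c+1}$ meets no tangent line of the
curve, nor any limit of tangent lines. It therefore defines a
subbundle $\cO_C(H)^{c-1}\subset N$. The quotient is a line bundle,
and comparing determinants shows that it is $K_C+3H$ minus an
effective divisor. Consequently
$$\dim W_j\le(c-1)\,h^0((1-j)H)+h^0(K_C+(3-j)H).$$
The first term is $(c-1)r$ for $j=0$, is $c-1$ for $j=1$, and vanishes
for $j\ge2$. The second is at most $3d+g$. It vanishes for
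$j\ge d/c+2$, by Serre duality and Fact \ref{fact:castelnuovo}.
Substituting into \eqref{eq:sliced} gives both claims.
\end{proof}

\subsection{Curves through general points}
For general points $p_1,\dots,p_m\in C$, consider the elements of
$V_C$ that vanish at all $p_i$. Let $e_m$ be the rank of the subsheaf
of $N$ that they generate. Then $c\ge e_0\ge e_1\ge\cdots$. A
repetition in this sequence produces a variety of small degree.

\begin{lemma}\label{lemma:sweep}
If $m\ge1$ and $e_m=e_{m+1}=e\ge1$, then the curve section of $X$ lies
on a variety $Z\subset\Pp^{c+1}$ with
$$\dim Z=e+1,\qquad\deg Z\le d\,(d/m)^e.$$
\end{lemma}

\begin{proof}
Let $\cC\to\cH$ be the smooth family of normalized curve sections, and
let $\cC_m$ be its $m$-fold fibre product. Consider the evaluation map
$\cC_m\to(\Pp^{c+1})^m$, and a general point $\xi=(X,p_1,\dots,p_m)$
of $\cC_m$. By generic smoothness, the fibre through $\xi$ is smooth
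at $\xi$. Let $\Phi(\xi)$ be its component through $\xi$.

The normal fields of the tangent vectors to $\Phi(\xi)$ are the
elements of $V_C$ vanishing at the $p_i$. By generic smoothness again,
the curves parametrized by $\Phi(\xi)$ sweep out a variety $Z(\xi)$ of
dimension $e_m+1$.

We first show that $Z(\xi)$ does not depend on the points. Let
$\xi'\in\cC_{m+1}$ be general, and let $\xi$ be obtained by forgetting
any one of its points. Then $\Phi(\xi')$ maps into $\Phi(\xi)$, so
$Z(\xi')\subset Z(\xi)$. The dimensions agree, hence $Z(\xi')=Z(\xi)$.
We may therefore replace the $p_i$, one at a time, by other general
points without changing $Z=Z(\xi)$.

The curves of $\Phi(\xi)$ cover a dense subset of $Z$, and $\xi$ is
general in $\Phi(\xi)$. So our curve is not contained in the singular
locus of $Z$. Since $Z$ is independent of the $p_i$, both $Z$ and the
curve are smooth at the images of the $p_i$.

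Choose a smooth subvariety $\Psi\subset\Phi(\xi)$ of dimension $e$
through $\xi$ whose normal fields are generically independent. Let
$u_1,\dots,u_e$ be local coordinates on $\Psi$ at $\xi$. The total
space of the curves over $\Psi$ maps to $Z$, and this map is \'etale
at a general point of $C$.

Let $P$ be a form of degree $t$ whose restriction to $Z$ vanishes to
order exactly $\mu$ along the curve. The pullback of $P$ to the total
space has a nonzero leading term
$$\sum_{|\alpha|=\mu}u^\alpha P_\alpha,\qquad P_\alpha\in H^0(C,tH).$$
Near $p_i$, let $z=0$ define the section of the total space given by
the $i$th marked point. This section is contracted to a point of the
curve. So the ideal $I$ of the curve in $Z$ pulls back into
$z\cdot(u_1,\dots,u_e)$. By smoothness, $P$ lies in $I^\mu$ near the
image of $p_i$. Hence every $P_\alpha$ vanishes to order at least
$\mu$ at each $p_i$.

Filtering by $\mu$, we find that the Hilbert function of $Z$ in degree
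$t$ is at most
$$\sum_{\mu\ge0}\binom{\mu+e-1}{e-1}(td-\mu m+1)_+
=\frac{(td)^{e+1}}{(e+1)!\,m^e}+O(t^e).$$
Letting $t\to\infty$ gives the bound on $\deg Z$.
\end{proof}

\subsection{A containing variety of small degree}
To pass from the curve sections back to $X$, we need a uniqueness
statement.

\begin{lemma}\label{lemma:intersection}
Let $c\ge2$, and let $\kappa\ge1$ be an integer. Two distinct
nondegenerate curves $B,B'\subset\Pp^c$ of degrees at most $\kappa c$
meet in at most $8\kappa^2c+1$ points.
\end{lemma}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be their sections by a general hyperplane,
and let $t=2\kappa$. By Fact \ref{fact:castelnuovo}, each of these
disjoint sets imposes independent conditions in degree $t$. Hence its
ideal is $(t+1)$-regular, and is generated in degrees at most $t+1$.

Given $p\in\Sigma$, we can thus find a form of degree $t$ vanishing on
$\Sigma\setminus\{p\}$ and a form of degree $t+1$ vanishing on
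$\Sigma'$, neither of which vanishes at $p$. By symmetry,
$\Sigma\cup\Sigma'$ imposes independent conditions in degree $2t+1$.

The Hilbert function of $B\cup B'$ increases in degree $i$ by at least
the value $h(i)$ of the Hilbert function of $\Sigma\cup\Sigma'$.
Therefore
$$p_a(B\cup B')\le\sum_{i\ge1}\bigl(\#(\Sigma\cup\Sigma')-h(i)\bigr)
\le2t\cdot2\kappa c.$$
On the other hand, $p_a(B\cup B')\ge\#(B\cap B')-1$.
\end{proof}

\begin{theorem}\label{th:containment}
For $0<\theta\le1/2$ there is a constant $A(\theta)$, independent of
$k$ and $c$, with the following property. If $c\ge2$,
$d\ge A(\theta)c$ and $J\ge\theta d/c$, then $X$ lies on a
$(k+1)$-fold of degree at most $3c/\theta^2$.
\end{theorem}

\begin{proof}
We assume throughout that $d/c$ is large in terms of $\theta$.

We first construct a surface through the curve section. Take
$0\ne v\in W_J$. The products of $v$ with the forms of degree $J$ lie
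in $V_C$. By Fact \ref{fact:castelnuovo}, applied in degree
$\lceil\theta d/c\rceil\le J$, they form a space of dimension at least
$\theta^2d^2/(2c)$. Vanishing at a point imposes at most one condition
on this space. So $e_m\ge1$ for all $m<\theta^2d^2/(2c)$.

Put $m_0=\lceil\theta^2d^2/(3c)\rceil$. The $c+1$ numbers
$e_{m_0},\dots,e_{m_0+c}$ lie between $1$ and $c$. Hence
$e_m=e_{m+1}=e$ for some $m\ge m_0$, and Lemma \ref{lemma:sweep} gives
a variety $Z$.

The ratio $\lambda=m/d$ is at least $\theta^2d/(3c)$. So we may assume
$\lambda\ge2$ and $\lambda^2>2d/c$. If $e\ge2$, then
$$\deg Z\le\frac d{\lambda^e}<\frac c{2^{e-1}}\le\frac ce\le c+1-e.$$
This contradicts Fact \ref{fact:minimal}, because $Z$ is nondegenerate
of codimension $c-e$. Thus $Z$ is a surface, of degree at most
$d^2/m\le3c/\theta^2$.

We have shown that, for a general linear space $\Lambda$ of dimension
$c+1$, the curve $X\cap\Lambda$ lies on a surface
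$S_\Lambda\subset\Lambda$ of degree at most $3c/\theta^2$. Let $\Pi$
be a general hyperplane in $\Lambda$. Then $S_\Lambda\cap\Pi$ is a
nondegenerate curve in $\Pi$ through the $d$ points of $X\cap\Pi$. By
Lemma \ref{lemma:intersection}, it is the only such curve of degree at
most $3c/\theta^2$. We call it $B_\Pi$; it does not depend on
$\Lambda$. It follows that $S_\Lambda$ is unique too, and that both
vary algebraically.

Consider the irreducible incidence varieties
$$\mathcal S=\overline{\{(y,\Lambda):y\in S_\Lambda\}},\qquad
\mathcal B=\overline{\{(y,\Pi):y\in B_\Pi\}}.$$
Their preimages in the variety of flags $y\in\Pi\subset\Lambda$ are
projective bundles over them, hence closed and irreducible. Both
preimages have the fibre $B_\Pi$ over a general pair
$\Pi\subset\Lambda$. So they coincide.

Consequently, if $(y,\Lambda)\in\mathcal S$, and if $\Lambda'$ meets
$\Lambda$ in a $c$-plane through $y$, then
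$(y,\Lambda')\in\mathcal S$. Any two $(c+1)$-planes through $y$ are
joined by a chain of such moves. Let $Y\subset\Pp^n$ be the image of
$\mathcal S$. We conclude that $\mathcal S$ consists of all pairs with
$y\in Y\cap\Lambda$. Thus $Y\cap\Lambda=S_\Lambda$ for general
$\Lambda$. So $Y$ contains $X$, has dimension $k+1$, and has the same
degree as $S_\Lambda$.
\end{proof}

\section{The largest families of given\\ dimension and degree}
\label{sec:largest}

\subsection{Nondegenerate varieties}
We write $R=R(k,c,d)$ and $M=M(c)$. For $d>2c$, the number $T$ is
given by \eqref{eq:T}, and $T=0$ otherwise. Two numerical lemmas
precede the theorem. In both, $c\ge2$ and $a=\lfloor d/c\rfloor$.

\begin{lemma}\label{lemma:J}
If $a\ge9$ and $\binom{J+k-1}{k-1}(3d+g)\ge M/4$, then $J+1>a/40$.
\end{lemma}

\begin{proof}
We have $3d+g\le3d+d^2/(2c)\le ca^2$, and
$M\ge c\binom{a+k}{k+1}$ by \eqref{eq:M}. Dividing the hypothesis by
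$ca^2\binom{a+k-2}{k-1}$ yields
$$\prod_{1\le i\le k-1}\frac{J+i}{a-1+i}
\ge\frac{(a+k)(a+k-1)}{4a^2k(k+1)}
\ge\max\Bigl\{\frac1{4k(k+1)},\frac1{4a^2}\Bigr\}.$$
With $l=\min\{k-2,a\}$, the right-hand side is at least
$1/(4(l+2)(l+3))$.

Suppose that $J+1\le a/40$. Then the first factor of the product is at
most $1/40$, the next $l$ factors are at most $2/3$, and the others
are at most $1$. This gives $(l+2)(l+3)(2/3)^l\ge10$. But that
expression is at most $80/9$ for all integers $l\ge0$.
\end{proof}

\begin{lemma}\label{lemma:gap}
Let $\sigma>c$ and $\rho=\min\{1,(\sigma-c)/c\}$. If $a$ exceeds an
absolute constant, then $M(\sigma)\le M-\rho M/5$.
\end{lemma}

\begin{proof}
We have
$$M-M(\sigma)=\sum_{0\le j\le a}w_j\min\{j(\sigma-c),\,d-jc+1\}.$$
For $j\ge(a+1)/2$ we have $jc\ge d-jc+1$, so the minimum is at least
$\rho(d-jc+1)$. The share of these indices in the unweighted sum
$\sum_{0\le j\le a}(d-jc+1)$ tends to $1/4$ as $a\to\infty$, uniformly
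in $c$. Their share in $M$ is at least as large, because the $w_j$
increase with $j$.
\end{proof}

\begin{theorem}\label{th:main}
There is an absolute constant $A$ with the following property. Let
$k,c\ge2$ and $d>c$, and assume that $d\ge Ac$ or $c\ge k^A$. Then
$$\Delta(k,c,d)=\max\{R,T\}.$$
For every family of this dimension, either the general member is a
rational scroll, or $d>2c$ and the general member lies on a
$(k+1)$-fold of degree $c$.
\end{theorem}

\begin{proof}
Lemma \ref{lemma:scrolls} and Proposition \ref{prop:examples} give the
lower bound. Now let $\cH$ be a family with $D\ge\max\{R,T\}$. If
$r>(3d+9)/4$, Proposition \ref{prop:large-r} and $n\ge4$ show that
$g=0$, that $X$ is a rational scroll, and that $D=R$.

So assume $r\le(3d+9)/4$. Since $d\ge c+1$,
\begin{align*}
(c-1)(r+k-1)&\le\tfrac34(c-1)d+(c-1)(k+\tfrac54)\\
&\le\tfrac34\bigl((c-1)d+(k+2)d+k(c+1)-3\bigr)=\tfrac34R.
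\end{align*}
Proposition \ref{prop:crude} therefore gives
\begin{equation}\label{eq:quarter}
\binom{J+k-1}{k-1}(3d+g)\ge\tfrac14\max\{R,T\}.
\end{equation}
Let $A_0$ be an absolute constant, large enough for the estimates
below, and put $A=2A_0$.

Suppose first that $d<A_0c$, so that $c\ge k^A$ by hypothesis. Then
$J<A_0+2$ and $g\le A_0d/2$. The left-hand side of \eqref{eq:quarter}
is at most $k^{A_0+2}(3+A_0/2)\,d$. This is less than $cd/4\le R/4$, a
contradiction.

Hence $d\ge A_0c$. As $T\ge M$, Lemma \ref{lemma:J} gives
$J\ge d/(50c)$. By Theorem \ref{th:containment}, $X$ lies on a
$(k+1)$-fold $Y$ of degree $\sigma\le\kappa c$, where $\kappa=7500$.
The variety $Y$ is nondegenerate of codimension $c-1$, so
$\sigma\ge c$. In the notation of Lemma \ref{lemma:divisors},
\begin{equation}\label{eq:split}
D\le M(\sigma)-1+\gamma+D'.
\end{equation}
We distinguish three cases.

\emph{Case 1: $\sigma\ge9c/8$.} Lemma \ref{lemma:gap} gives
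$M(\sigma)\le\frac{39}{40}M$. We apply Proposition \ref{prop:crude} to
the family of $Y$. Its invariant $r$ is at most $\sigma+1$, its
invariant $J$ is at most $L=2\kappa+2$, and $\gamma\le\kappa^2c$ by
Fact \ref{fact:castelnuovo}. Thus
$$\gamma+D'\le\kappa c(n+1)+(3\kappa+2\kappa^2)\,c\binom{L+k}k.$$
The first term is at most $R/100$, because $R\ge(n+1)d$. The second is
at most $M/100$, because for $a>L$ we have
$$M\ge\frac{ca}{k+1}\binom{a+k}k
\ge\frac{ca}{k+1}\binom{L+1+k}k\ge\frac{ca}{L+1}\binom{L+k}k.$$
Now \eqref{eq:split} gives $D<\max\{R,T\}$, a contradiction.

\emph{Case 2: $c<\sigma<9c/8$.} This forces $c\ge9$, and so
$c+1>(3\sigma+9)/4$. A curve section of $Y$ spans $\Pp^c$, so its
invariant $r$ is at least $c+1$. Proposition \ref{prop:large-r}
applies to the family of $Y$, and yields
$$\gamma+D'\le R(k+1,c-1,\sigma)=R(k+1,c-1,c)+(n+1)\rho c,$$
where $\rho=(\sigma-c)/c$. By \eqref{eq:split}, \eqref{eq:T} and Lemma
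\ref{lemma:gap},
$$D\le T+\rho\bigl((n+1)c-M/5\bigr).$$
Since $D\ge T$, we get $M\le5(n+1)c$. But then
$T\le M+c(c+2k+2)\le7(n+1)c$, and
$$D\le8(n+1)c<(n+1)d\le R,$$
again a contradiction.

\emph{Case 3: $\sigma=c$.} Here $Y$ has minimal degree, and
$\gamma=0$. If $Y$ is a quadric of rank at least $5$, then $c=2$, $d$
is even, and $D'\le\binom{k+4}2-1$. Otherwise
$D'\le R(k+1,c-1,c)$ by Lemma \ref{lemma:genus0}; for $c=2$ this is
$4k+5<\binom{k+4}2-1$. In either case \eqref{eq:split} gives $D\le T$.
This completes the proof.
\end{proof}

The hypothesis cannot simply be dropped. For $(c,d)=(3,8)$, the
complete intersections of three quadrics depend on
$3\binom{k+5}2-9$ parameters. This number equals $T+1$, and it exceeds
$R=12k+29$ for all $k\ge2$.

Under the hypothesis, a largest family can consist of complete
intersections only if they have type $(d/2,2)$. Indeed, a general
rational scroll has smooth rational curve sections, so it is not a
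complete intersection. If a complete intersection with $d>2c$ lies on
$Y$ of minimal degree, then the $\binom c2$ quadrics defining $Y$ form
a regular sequence, and this forces $c=2$.

If $c>k$, both constructions have smooth general members. In that case
Theorem \ref{th:main} also gives the largest dimension of a component
of the Hilbert scheme of smooth nondegenerate $k$-folds of degree $d$.

\subsubsection{Nondegenerate varieties defined over $\fq$}
\label{sec:finite}
Let $N_{\mathrm{nd}}$ be the number of absolutely irreducible
nondegenerate subvarieties of $\Pp^n$ over $\fq$ of dimension $k$ and
degree $d$. Let $N_{\mathrm{other}}$ count those which, over the
algebraic closure, are neither rational scrolls nor contained in a
$(k+1)$-fold of degree $c$.

\begin{corollary}\label{cor:finite}
Under the hypotheses of Theorem \ref{th:main}, let
$\Delta=\max\{R,T\}$. There is a constant $A'$, depending on $k$, $c$
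and $d$, such that for $\fq$ of characteristic at least $A'$,
$$N_{\mathrm{nd}}\ge(1-A'q^{-1/2})\,q^\Delta,\qquad
N_{\mathrm{other}}\le A'q^{\Delta-1}.$$
\end{corollary}

\begin{proof}
Both kinds of varieties form constructible subsets of the Chow variety
over $\mathbb Z$. By Theorem \ref{th:main}, the second has dimension
less than $\Delta$ in characteristic zero. The first contains a
geometrically irreducible subset of dimension $\Delta$ defined over
$\mathbb Q$, given by one of our two constructions. These properties
persist modulo all but finitely many primes, with bounded degrees. The
estimates of \cite{LaWe54} now apply.
\end{proof}

\subsection{Varieties on no $(k+1)$-fold of small degree}
Our last result imposes a lower bound $s$ on the degree of any
containing $(k+1)$-fold.

\begin{theorem}\label{th:halphen}
Fix $k,c\ge2$ and $s\ge\max\{c,3\}$. For all sufficiently large $d$,
consider the families of nondegenerate $k$-folds of degree $d$ in
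$\Pp^n$ whose members lie on no $(k+1)$-fold of degree less than $s$.
Their largest dimension is
$$M(s)+(n+1)s+(k+1)c-4.$$
The general member of a family of this dimension lies on a
$(k+1)$-fold of degree $s$ and sectional genus $0$.
\end{theorem}

\begin{proof}
The stated number is $M(s)-1+R(k+1,c-1,s)$, and Proposition
\ref{prop:examples} attains it. Let $\cH$ be such a family with at
least this dimension. Implied constants depend only on $k$, $c$ and
$s$.

By \eqref{eq:M}, $M(\sigma)\sim d^{k+1}/((k+1)!\,\sigma^k)$ for fixed
$\sigma$. Proposition \ref{prop:crude} gives
$D=O((J+1)^{k-1}d^2)$. Hence $J\ge\theta d/c$ for some $\theta>0$
independent of $d$. By Theorem \ref{th:containment}, $X$ lies on a
$(k+1)$-fold of bounded degree $\sigma\ge s$.

In Lemma \ref{lemma:divisors}, both $\gamma$ and $D'$ are then
bounded, the latter by Proposition \ref{prop:crude}. Both
$M(s)-M(s+1)$ and $\sum_{js<d}w_j$ tend to infinity with $d$. That
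lemma therefore forces $\sigma=s$ and $\gamma=0$. Since $s\ge3$, Lemma
\ref{lemma:genus0} gives $D'\le R(k+1,c-1,s)$, and the bound follows.
\end{proof}

In particular, for fixed $s_2,\dots,s_c\ge2$ with product $s\ge3$, and
for large $m$, the general complete intersections of type
$(m,s_2,\dots,s_c)$ are not extremal in this problem. The
$(k+1)$-fold of degree $s$ on which they lie has positive sectional
genus.

\section{Open questions}
We close with some problems that our method does not settle.
\begin{itemize}
\item Determine $\Delta(k,c,d)$ when $d<Ac$ and $c<k^A$. Does the
formula of Theorem \ref{th:main} fail for only finitely many pairs
$(c,d)$, independently of $k$?
\item Lemmas \ref{lemma:slice} and \ref{lemma:sweep} use
differentiation and generic smoothness. Does Theorem \ref{th:main}
hold in every characteristic? Is there a version of Corollary
\ref{cor:finite} for fixed $q$ that is uniform in $k$ and $c$?
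\item What is the largest family of \emph{smooth} nondegenerate
varieties when $c\le k$? For $k>2c$, Hartshorne's conjecture predicts
that it consists of complete intersections.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Arbarello et al.(1985)]{ACGH85}
E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry
of algebraic curves I}, Springer, 1985.

\bibitem[Azcue(1992)]{Azcue92}
P. Azcue, \emph{On the dimension of the Chow varieties}, Ph.D. thesis,
Harvard University, 1992.

\bibitem[Cesaratto et al.(2013)]{CeGaMa13}
E. Cesaratto, J. von zur Gathen and G. Matera, The number of reducible
space curves over a finite field, \emph{J. Number Theory} 133 (2013),
1409--1434.

\bibitem[Chiantini and Ciliberto(1993)]{ChCi93}
L. Chiantini and C. Ciliberto, A few remarks on the lifting problem,
\emph{Ast\'erisque} 218 (1993), 95--109.

\bibitem[Ein et al.(1995)]{EiKuLa95}
L. Ein, O. K\"uchle and R. Lazarsfeld, Local positivity of ample line
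bundles, \emph{J. Differential Geom.} 42 (1995), 193--219.

\bibitem[Eisenbud and Harris(1987)]{EiHa87}
D. Eisenbud and J. Harris, On varieties of minimal degree (a
centennial account), \emph{Proc. Sympos. Pure Math.} 46, Part 1
(1987), 3--13.

\bibitem[Eisenbud and Harris(1992)]{EiHa92}
D. Eisenbud and J. Harris, The dimension of the Chow variety of
curves, \emph{Compositio Math.} 83 (1992), 291--310.

\bibitem[von zur Gathen and Matera(2015)]{GaMa15}
J. von zur Gathen and G. Matera, Explicit estimates for polynomial
systems defining irreducible smooth complete intersections, arXiv
preprint, 2015.

\bibitem[Green(1998)]{Green98}
M. Green, Generic initial ideals, in \emph{Six lectures on commutative
algebra}, Birkh\"auser, 1998, 119--186.

\bibitem[Harris(1981)]{Harris81}
J. Harris, A bound on the geometric genus of projective varieties,
\emph{Ann. Scuola Norm. Sup. Pisa} (4) 8 (1981), 35--68.

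\bibitem[Hartshorne(1969)]{Hartshorne69}
R. Hartshorne, Curves with high self-intersection on algebraic
surfaces, \emph{Publ. Math. IH\'ES} 36 (1969), 111--125.

\bibitem[Lang and Weil(1954)]{LaWe54}
S. Lang and A. Weil, Number of points of varieties in finite fields,
\emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem[Lehmann(2016)]{Lehmann16}
B. Lehmann, Volume-type functions for numerical cycle classes,
\emph{Duke Math. J.} 165 (2016), 3147--3187.

\bibitem[Lehmann(2017)]{Lehmann17}
B. Lehmann, Asymptotic behavior of the dimension of the Chow variety,
\emph{Adv. Math.} 308 (2017), 815--835.

\bibitem[Perrin(1987)]{Perrin87}
D. Perrin, Courbes passant par $m$ points g\'en\'eraux de $\Pp^3$,
\emph{M\'em. Soc. Math. France} 28--29 (1987).

\bibitem[Strano(1988)]{Strano88}
R. Strano, A characterization of complete intersection curves in
$\Pp^3$, \emph{Proc. Amer. Math. Soc.} 104 (1988), 711--715.

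\bibitem[Str{\o}mme(1987)]{Stromme87}
S. A. Str{\o}mme, On parametrized rational curves in Grassmann
varieties, in \emph{Space curves}, Lecture Notes in Math. 1266,
Springer, 1987, 251--272.

\end{thebibliography}

\end{document}
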